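\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\qphi}[2]{{}_4\phi_3\!\left(\begin{matrix}#1\\ #2\end{matrix};q,q\right)}

\begin{document}

\title{Perfect Codes of Large Radius in\\ $P$- and $Q$-Polynomial Association Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Delsarte's conjecture that the Johnson scheme has no nontrivial perfect code was recently proved. We extend it, for all large radii, to every $P$- and $Q$-polynomial association scheme, including schemes not yet discovered. If a $Q$-polynomial distance-regular graph other than a cycle has an $e$-perfect code with at least two codewords and $e\ge6000$, then the code is a pair of antipodal vertices.
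\end{abstract}

\section{Introduction}

A set $C$ of vertices of a graph is an $e$-perfect code if every vertex lies within distance $e$ of exactly one member of $C$. Delsarte \cite{Del} built the theory of codes and designs on association schemes that are both $P$- and $Q$-polynomial, that is, on $Q$-polynomial distance-regular graphs. The Hamming and Johnson graphs are the two basic examples.

Perfect codes in these graphs have been studied one family at a time. For the Hamming graphs and $e\ge3$ they were determined in \cite{Tie,ZL,Best,Hong}. Chihara \cite{Chi} treated the classical $q$-analogues through the zeros of Askey--Wilson polynomials; see also \cite{MZ}. Delsarte's conjecture for the Johnson graphs was completed by Zhang and Zhong \cite{ZZ}, and the whole proof appears in \cite{EZZ}. Each of these results uses the explicit parameters of its family. They cannot be assembled into a general theorem, because the classification of $Q$-polynomial distance-regular graphs proposed by Bannai and Ito \cite{BI} is unfinished; see \cite{DKT}.

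Three kinds of perfect codes occur for arbitrarily large $e$: a single vertex, equally spaced vertices on a cycle, and a pair of antipodal vertices in an antipodal double cover of diameter $2e+1$. Our main result is that nothing else occurs beyond an absolute bound on the radius.

\begin{theorem}[Main theorem]\label{thm:main}
Let $\Gamma$ be a $Q$-polynomial distance-regular graph of diameter $D$ and valency at least $3$. Let $C$ be an $e$-perfect code in $\Gamma$ with $|C|\ge2$ and $e\ge6000$. Then $D=2e+1$, every vertex has exactly one vertex at distance $D$, and $C$ is such a pair.
\end{theorem}

The new part is the generic case, called type I, in which the eigenvalues are governed by a base $q\ne\pm1$. It has five parameters besides $D$, and it is the case where no classification is available. There we prove that Lloyd's condition alone forces the conclusion (Theorem~\ref{thm:zeros}). The same argument excludes tight designs (Corollary~\ref{cor:designs}).

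The proof compares two estimates for the zeros of the Lloyd polynomial, assuming that all of them are eigenvalues. An absolute value with $|q|\ne1$, which is $p$-adic in most cases, shows that the indices of the zeros are on average a bounded distance apart. A $q$-difference equation shows that no bounded distance can occur often. The relation at a zero from which the first estimate starts is the Stieltjes, or Bethe ansatz, relation; see \cite{Ism}. Lloyd polynomials were already studied as Askey--Wilson polynomials in \cite{Chi}.

Theorem~\ref{thm:main} falls short of a full classification, since it says nothing about $e<6000$. We have not optimized the constant. Some restriction is necessary because of the Golay codes, and the radii $1$ and $2$ are open even for Hamming graphs over alphabets whose size is not a prime power.

Section~\ref{sec:known} states the quoted results. Section~\ref{sec:prep} derives the difference equation and chooses the absolute value. Section~\ref{sec:typeI} excludes type I, and Section~\ref{sec:rest} deals with the remaining types.

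\section{Known results and tools}\label{sec:known}

Let $\Gamma$ be distance-regular with diameter $D$, intersection numbers $b_i,c_i$ and sphere sizes $k_i$. Let $\theta_0=k_1,\theta_1,\ldots,\theta_D$ be its eigenvalues, with primitive idempotents $E_j$ and multiplicities $m_j$. Write $u_i$ for the polynomial of degree $i$ such that $k_iu_i(A)$ is the distance-$i$ matrix, where $A$ is the adjacency matrix. The entry of $E_j$ at two vertices at distance $i$ is $m_ju_i(\theta_j)/|V(\Gamma)|$. The \emph{Lloyd polynomial} is
\[
L_e(\theta)=\sum_{i=0}^ek_iu_i(\theta).
\]
Summing the three-term recurrence for the $k_iu_i$ gives
\begin{equation}\label{eq:CD}
(\theta-\theta_0)L_e(\theta)=k_eb_e\bigl(u_{e+1}(\theta)-u_e(\theta)\bigr)\qquad(e<D).
\end{equation}
An $e$-perfect code with at least two codewords has minimum distance at least $2e+1$, so its existence implies $D\ge2e+1$.

\subsection{Previous results on perfect codes}

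\begin{proposition}[Lloyd's theorem: Section 5.2.2 of \cite{Del}; \cite{Biggs}]\label{prop:lloyd}
If $C$ is an $e$-perfect code in $\Gamma$ and $e<D$, then $L_e$ has $e$ distinct zeros among $\theta_1,\ldots,\theta_D$. If $j\ge1$ and $L_e(\theta_j)\ne0$, then $E_j\mathbf 1_C=0$.
\end{proposition}

\begin{proposition}[\cite{Tie,ZL,Best,Hong,KM}]\label{prop:hamming}
If a Hamming graph or a Doob graph has an $e$-perfect code $C$ with $|C|\ge2$ and $e\ge4$, then the graph is the $(2e+1)$-cube and $C$ is a pair of complementary words.
\end{proposition}

\begin{proposition}[Theorem 1.1 of \cite{EZZ}; \cite{ZZ}]\label{prop:johnson}
If $J(n,w)$ has an $e$-perfect code $C$ with $|C|\ge2$ and $e\ge1$, then $n=2w=4e+2$ and $C$ is a pair of complementary sets.
\end{proposition}

A code $C$ in $J(n,w)$ is \emph{diameter perfect} \cite{AAK} if $|C|\,|\mathcal A|=\binom nw$ for some set $\mathcal A$ whose diameter is less than the minimum distance of $C$. The next result comes from a recent preprint. We need it only for Odd graphs with odd $e$.

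\begin{proposition}[\cite{DP}]\label{prop:diameter}
A diameter perfect code in $J(n,w)$ with more than two codewords and minimum distance at least $2$ is a Steiner system, or consists of the complements of the blocks of one.
\end{proposition}

\begin{proposition}[\cite{Tits}]\label{prop:tits}
A Steiner system $S(t,w,n)$ with $t<w<n$ satisfies $n\ge(t+1)(w-t+1)$.
\end{proposition}

\subsection{The structure of $Q$-polynomial graphs}

From now on $\Gamma$ is $Q$-polynomial for the ordering $\theta_0,\ldots,\theta_D$, with dual eigenvalues $\theta_i^*=m_1u_i(\theta_1)$. We use the standard notation $(a;q)_n=\prod_{l=0}^{n-1}(1-aq^l)$ and ${}_4\phi_3$ of \cite{GR}.

\begin{proposition}[Leonard's theorem: \cite{Leo}; Theorem III.5.1 of \cite{BI}]\label{prop:leonard}
If $D\ge3$, then $\Gamma$ has one of the types I, IA, II, IIA, IIB, IIC, III. In type I there are complex numbers $q,h,h^*\ne0$ and $s,s^*,r_1,r_2$, with $r_1r_2=ss^*q^{D+1}$, such that
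\begin{gather*}
\theta_j=\theta_0+h(1-q^j)(1-sq^{j+1})q^{-j},\\
\theta_i^*=\theta_0^*+h^*(1-q^i)(1-s^*q^{i+1})q^{-i},\\
u_i(\theta_j)=\qphi{q^{-i},\ s^*q^{i+1},\ q^{-j},\ sq^{j+1}}{r_1q,\ r_2q,\ q^{-D}}.
\end{gather*}
With $Z(t)=s^*q^{D+1}-(r_1+r_2)t+st^2$, the parameters satisfy
\begin{equation}\label{eq:nondeg}
\begin{aligned}
&q^i\ne1,\quad r_1q^i\ne1,\quad r_2q^i\ne1,\quad Z(q^i)\ne0&&(1\le i\le D),\\
&sq^i\ne1,\quad s^*q^i\ne1&&(2\le i\le2D).
\end{aligned}
\end{equation}
\end{proposition}

The conditions \eqref{eq:nondeg} express that the eigenvalues are distinct, that the dual eigenvalues are distinct, and that the Krein parameters $b_{i-1}^*,c_i^*$ are nonzero. Any of $s,s^*,r_1,r_2$ may be zero.

\begin{proposition}[Theorem III.7.11 of \cite{BI}]\label{prop:rational}
If $D\ge34$ and the valency is at least $3$, then the eigenvalues of $\Gamma$ are integers.
\end{proposition}

The next proposition collects work of Egawa, Neumaier, Terwilliger, and Bussemaker and Neumaier.

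\begin{proposition}[\cite{Ega,Neu,Ter1,Ter2,Ter3,Ter4,BN}; see Section 5 of \cite{DKT}]\label{prop:types}
Type IA does not occur. If $D\ge154$, the valency is at least $3$, and $\Gamma$ has type II, IIA, IIB, IIC or III, then $\Gamma$ is a Hamming graph, a Doob graph, a Johnson graph, a halved cube, a folded cube, a folded Johnson graph, a folded halved cube, or an Odd graph.
\end{proposition}

\subsection{Two identities for basic hypergeometric series}

The sources give the following identities for nonzero parameters. They extend by continuity to vanishing ones, provided the denominators of the series remain nonzero.

\begin{proposition}[$q$-Racah difference equation: Section 14.2 of \cite{KLS}]\label{prop:racah}
Let $\rho_1\rho_2=\sigma\sigma^*q^{N+1}$, let $0\le e\le N$, and put
\[
R(t)=\qphi{q^{-e},\ \sigma^*q^{e+1},\ 1/t,\ \sigma qt}{\rho_1q,\ \rho_2q,\ q^{-N}}.
\]
Then, identically in $t$,
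\[
B_+(t)\bigl(R(qt)-R(t)\bigr)+B_-(t)\bigl(R(t/q)-R(t)\bigr)=\lambda R(t),
\]
where $\lambda=q^{-e}(1-q^e)(1-\sigma^*q^{e+1})$ and
\begin{align*}
B_+(t)&=\frac{(1-q^{-N}t)(1-\sigma qt)(1-\rho_1qt)(1-\rho_2qt)}{(1-\sigma qt^2)(1-\sigma q^2t^2)},\\
B_-(t)&=\frac{(1-t)(1-\sigma q^{N+1}t)\bigl(\sigma^*q^{N+1}-(\rho_1+\rho_2)t+\sigma t^2\bigr)}{q^N(1-\sigma t^2)(1-\sigma qt^2)}.
\end{align*}
\end{proposition}

For $i=D$ the series in Proposition~\ref{prop:leonard} is a balanced ${}_3\phi_2$, and the $q$-Saalsch\"utz formula evaluates it.

\begin{proposition}[Equation (II.12) of \cite{GR}]\label{prop:saal}
In type I,
\[
u_D(\theta_j)=\prod_{l=1}^j\xi(q^l)\quad(0\le j\le D),\qquad \xi(t)=\frac{Z(t)}{(1-r_1t)(1-r_2t)}.
\]
\end{proposition}

\section{Preparations}\label{sec:prep}

In this section and the next, $\Gamma$ has type I and valency at least $3$, and $6000\le e<D$. Put
\[
x(t)=\frac1t+sqt,\qquad
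y(t)=\qphi{q^{-e},\ s^*q^{e+2},\ q/t,\ sq^2t}{r_1q^2,\ r_2q^2,\ q^{1-D}}.
\]
The eigenvalue $\theta_j$ is a fixed nonconstant affine function of $x(q^j)$. Since
\[
(1-q^{l+1}/t)(1-sq^{l+2}t)=1+sq^{2l+3}-q^{l+1}x(t),
\]
the function $y(t)$ is a polynomial in $x(t)$, of degree exactly $e$ by \eqref{eq:nondeg}. Also $y(q)=1$.

\begin{lemma}[The difference equation]\label{lem:equation}
There is a nonzero constant $c$ with $L_e(\theta_j)=c\,y(q^j)$ for $1\le j\le D$. There are polynomials $F,G,H$ of degree at most $6$ such that
\begin{equation}\label{eq:main}
F(t)y(qt)+G(t)y(t/q)=H(t)y(t),
\end{equation}
and
\begin{equation}\label{eq:nonzero}
F(q^j)\ne0\ \ (1\le j<D),\qquad G(q^j)\ne0\ \ (2\le j<D),\qquad G(q)=0.
\end{equation}
Moreover, there is no $j$ with $1\le j<D$ and $y(q^j)=y(q^{j+1})=0$.
\end{lemma}

\begin{proof}
For $n\ge1$, direct expansion gives
\begin{multline*}
(q^{-e-1};q)_n(s^*q^{e+2};q)_n-(q^{-e};q)_n(s^*q^{e+1};q)_n\\
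=(1-q^n)(s^*q^{e+1}-q^{-e-1})\,(q^{-e};q)_{n-1}(s^*q^{e+2};q)_{n-1}.
\end{multline*}
Subtract the series for $u_e(\theta_j)$ from that for $u_{e+1}(\theta_j)$ term by term. The result is
\[
u_{e+1}(\theta_j)-u_e(\theta_j)=\frac{q(s^*q^{e+1}-q^{-e-1})(1-q^{-j})(1-sq^{j+1})}{(1-r_1q)(1-r_2q)(1-q^{-D})}\;y(q^j).
\]
The product $(1-q^{-j})(1-sq^{j+1})$ equals $(\theta_0-\theta_j)/h$, and the other factors are nonzero by \eqref{eq:nondeg}. So the first assertion follows from \eqref{eq:CD}.

Now use Proposition~\ref{prop:racah} with $N=D-1$, $\sigma=sq^2$, $\sigma^*=s^*q$ and $\rho_i=r_iq$. Then $y(t)=R(t/q)$. Multiplying the equation by $(1-st^2)(1-sqt^2)(1-sq^2t^2)$ gives \eqref{eq:main}, with $\deg H\le6$ and
\begin{align*}
F(t)&=(1-q^{-D}t)(1-sq^2t)(1-r_1qt)(1-r_2qt)(1-st^2),\\
G(t)&=q^{1-D}(1-t/q)(1-sq^{D+1}t)Z(t)(1-sq^2t^2).
\end{align*}
Each claim in \eqref{eq:nonzero} can be read from \eqref{eq:nondeg}.

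Finally, suppose that $y(q^j)=y(q^{j+1})=0$ with $j$ least. Then $j\ge2$, because $y(q)=1$. Equation \eqref{eq:main} at $t=q^j$ gives $y(q^{j-1})=0$, contrary to the choice of $j$.
\end{proof}

We next choose the absolute value. Put $\omega=(3+\sqrt5)/2$.

\begin{lemma}[The absolute value]\label{lem:place}
The number $q$ is not a root of unity. There is an absolute value $|\cdot|$ on $\mathbb C$ and a choice $z\in\{q,q^{-1}\}$ such that either $|\cdot|$ is non-Archimedean and $|z|>1$, or $|\cdot|$ is the usual absolute value and $|z|\ge\omega$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:rational}, the number
\[
\beta=q+q^{-1}=\frac{\theta_0-\theta_3}{\theta_1-\theta_2}-1
\]
is rational. A root of unity of degree at most $2$ over $\mathbb Q$ has order at most $6$, which \eqref{eq:nondeg} forbids. In particular $\beta\notin\{0,\pm1,\pm2\}$.

If $\beta$ is an integer, then $|\beta|\ge3$, and the usual absolute value works. Otherwise take a prime $p$ dividing the denominator of $\beta$, and extend the $p$-adic absolute value to $\mathbb C$. Then $|\beta|>1$, so $|q|\ne1$.
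\end{proof}

Fix this absolute value, and put $v(a)=\log|a|/\log|z|$ for $a\ne0$, so that $v(z)=1$. Write $r_+=\max\{r,0\}$. For $a\ne0,1$ define
\[
\eta(a)=v(1-a)-v(a)_+.
\]

\begin{lemma}[Error terms]\label{lem:error}
If $|v(a)|\ge1/2$, then $|\eta(a)|\le\omega^{1/2-|v(a)|}\le1$. For each $a\ne0$, at most one integer $m$ satisfies $|v(az^m)|<1/2$, and the sum of $|\eta(az^m)|$ over all other integers $m$ is less than $4$.
\end{lemma}

\begin{proof}
In the non-Archimedean case, $\eta(a)=0$ whenever $v(a)\ne0$. In the other case put $u=|v(a)|$. Then
\[
|\eta(a)|\le\frac{-\log(1-|z|^{-u})}{\log|z|}\le\frac{-\log(1-\omega^{-u})}{\log\omega}.
\]
The function $-\log(1-r)$ is convex and vanishes at $r=0$. At $r=\omega^{-1/2}$ it equals $\log\omega$, because $1-\omega^{-1/2}=\omega^{-1}$. This gives the first bound. Since $v(az^m)=v(a)+m$, the sum in the second assertion is at most $2/(1-\omega^{-1})<4$.
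\end{proof}

\section{Exclusion of type I}\label{sec:typeI}

Suppose throughout this section that $L_e$ has $e$ distinct zeros among $\theta_1,\ldots,\theta_D$. Put
\[
\mathcal J=\{j:1\le j\le D,\ y(q^j)=0\}.
\]
By Lemma~\ref{lem:equation}, the set $\mathcal J$ has $e$ elements, does not contain $1$, and contains no two consecutive integers. The numbers $x(q^j)$ are distinct for $1\le j\le D$, so
\begin{equation}\label{eq:product}
y(t)=\text{const}\cdot\prod_{j\in\mathcal J}\bigl(x(t)-x(q^j)\bigr).
\end{equation}
We first show that a small difference cannot occur often in $\mathcal J$. We then show that small differences must occur often.

\subsection{Repeated differences}

\begin{lemma}\label{lem:gaps}
Suppose that $H$ is not the zero polynomial, and let $2\le g\le24$. Then at most $6(g-1)$ integers $j$ have both $j\in\mathcal J$ and $j+g\in\mathcal J$.
\end{lemma}

\begin{proof}
For $n\ge1$ put $\Pi_n(t)=\prod_{l=1}^{n-1}F(q^lt)$. We claim that
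\begin{equation}\label{eq:iterate}
\Pi_n(t)y(q^nt)=K_n(t)y(qt)+M_n(t)y(t)
\end{equation}
for polynomials $K_n,M_n$ of degree at most $6(n-1)$. This is clear for $n=1$, and for $n=2$ it is \eqref{eq:main} at $qt$. For $n\ge2$, equation \eqref{eq:main} at $q^nt$ gives
\begin{multline*}
\Pi_{n+1}(t)y(q^{n+1}t)=H(q^nt)\,\Pi_n(t)y(q^nt)\\
-G(q^nt)F(q^{n-1}t)\,\Pi_{n-1}(t)y(q^{n-1}t),
\end{multline*}
and the claim follows by induction.

If $j,j+g\in\mathcal J$, then $y(q^{j+1})\ne0$, so \eqref{eq:iterate} gives $K_g(q^j)=0$. Hence the lemma holds unless $K_g$ is the zero polynomial. Suppose that it is. Then
\begin{equation}\label{eq:period}
y(q^gt)=U(t)y(t),\qquad U=M_g/\Pi_g\ne0.
\end{equation}
Write \eqref{eq:main} at $q^gt$, substitute \eqref{eq:period}, and multiply by $\Pi_g(qt)\Pi_g(t)\Pi_g(t/q)$. We obtain a second equation
\[
F_1(t)y(qt)+G_1(t)y(t/q)=H_1(t)y(t).
\]
Here $F_1,G_1,H_1$ are nonzero polynomials of degree at most $18g-12$, and
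\begin{equation}\label{eq:F1}
\frac{F_1(t)}{H_1(t)}=\frac{F(q^gt)U(qt)}{H(q^gt)U(t)}.
\end{equation}
Eliminating $y(t/q)$ between the two equations gives
\[
(FG_1-F_1G)(t)\,y(qt)=(HG_1-H_1G)(t)\,y(t).
\]
At least $e-1$ elements $j\in\mathcal J$ are less than $D$. For each of them $y(q^j)=0$ and $y(q^{j+1})\ne0$, so $q^j$ is a root of $FG_1-F_1G$. This polynomial has degree at most $18g-6<e-1$, and is therefore zero. It follows that $HG_1-H_1G$ is zero as well, and hence $F_1/H_1=F/H$.

By \eqref{eq:period} and \eqref{eq:F1}, the rational function
\[
\frac{F(t)y(qt)}{H(t)y(t)}
\]
is now invariant under $t\mapsto q^gt$. As $q$ is not a root of unity, it is a constant $c'$. Thus $F(t)y(qt)=c'H(t)y(t)$. At $t=q^j$ with $j\in\mathcal J$ and $j<D$, the right side vanishes and the left side does not. This contradiction proves the lemma.
\end{proof}

\subsection{Localization of the zeros}

\begin{lemma}\label{lem:pairs}
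There are at least $e-1144$ distinct pairs $j<j'$ of elements of $\mathcal J$ whose differences $j'-j$ have sum at most $12e+2184$.
\end{lemma}

\begin{proof}
Write the numbers $q^j$, $j\in\mathcal J$, as $t_i=z^{a_i}$ with integers $a_1<\cdots<a_e$. The set $\{a_i\}$ is $\mathcal J$ or $-\mathcal J$, so it has the same differences as $\mathcal J$. In particular $a_{i+1}-a_i\ge2$.

Let $t_i\ne q^D$. Then $y(qt_i)$ and $y(t_i/q)$ are nonzero, and \eqref{eq:main} gives
\begin{equation}\label{eq:bethe}
\frac{y(zt_i)}{y(t_i/z)}=W(t_i),
\end{equation}
where $W=-G/F$ if $z=q$, and $W=-F/G$ if $z=q^{-1}$. We estimate $v$ on both sides.

\emph{The right side.} The function $W$ is a constant times a power of $t$ times at most $12$ factors $(1-\alpha t)^{\pm1}$ with $\alpha\ne0$. Call $i$ \emph{regular} if $t_i\ne q^D$ and $|v(\alpha t_i)|\ge1/2$ for all these $\alpha$. At most $13$ indices are not regular. For regular $i$, Lemma~\ref{lem:error} gives
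\begin{equation}\label{eq:right}
\bigl|v(W(t_i))-\ell(a_i)\bigr|\le12,
\end{equation}
where $\ell(a)$ is a constant, plus an integer multiple of $a$, plus the sum of the terms $\pm(v(\alpha)+a)_+$. So the real line splits into at most $13$ intervals, on each of which $\ell$ is affine with integer slope.

\emph{The left side.} Since $x(t)-x(t')=t^{-1}(1-t/t')(1-sqtt')$, formula \eqref{eq:product} gives
\[
\frac{y(zt_i)}{y(t_i/z)}=z^{-2e}\prod_{l=1}^e\frac{1-z^{a_i-a_l+1}}{1-z^{a_i-a_l-1}}\ \prod_{l=1}^e\frac{1-sqz^{a_i+a_l+1}}{1-sqz^{a_i+a_l-1}},
\]
and none of these factors is zero.

In the first product, $(a_i-a_l+1)_+-(a_i-a_l-1)_+$ equals $2$, $1$ or $0$ according as $l<i$, $l=i$ or $l>i$. The exponents in the numerators are distinct and nonzero, and so are those in the denominators. By Lemma~\ref{lem:error}, the value of $v$ on this product is within $8$ of $2i-1$.

For the second product, put
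\[
\psi(a)=\sum_{l=1}^e\Bigl(\bigl(v(sq)+a+a_l+1\bigr)_+-\bigl(v(sq)+a+a_l-1\bigr)_+\Bigr)
\]
if $s\ne0$, and $\psi=0$ if $s=0$. The function $\psi$ is nondecreasing and takes values in $[0,2e]$. At most one integer $m$ has $|v(sqz^m)|<1/2$. If it exists and $sqz^m\ne1$, put $\kappa=\eta(sqz^m)$, and otherwise put $\kappa=0$. We have no bound on $\kappa$. However, it does not depend on $i$, and the exponent $m$ occurs at most once among the numerators and at most once among the denominators. So the value of $v$ on the second product is within $8$ of $\psi(a_i)+\varepsilon_i\kappa$, for some $\varepsilon_i\in\{-1,0,1\}$.

\emph{Comparison.} Put $\gamma_i=2i+\psi(a_i)$. Then $\gamma_{i+1}-\gamma_i\ge2$ and $\gamma_e-\gamma_1<4e$. By \eqref{eq:bethe} and \eqref{eq:right}, every regular $i$ satisfies
\[
\bigl|\gamma_i+\varepsilon_i\kappa-2e-1-\ell(a_i)\bigr|\le28.
\]
Sort the regular indices into at most $39$ classes, according to the value of $\varepsilon_i$ and the interval containing $a_i$. If $i<i'$ belong to the same class, and $\ell$ has slope $\mu$ on its interval, then
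\begin{equation}\label{eq:class}
\bigl|\gamma_{i'}-\gamma_i-\mu(a_{i'}-a_i)\bigr|\le56.
\end{equation}

If $\mu\le0$, then \eqref{eq:class} gives $i'-i\le28$, so the class has at most $29$ members. We discard these classes. In each class with $\mu\ge1$, we take all pairs of successive members. Every class loses at most $29$ members in this count, so the number of pairs is at least $e-13-39\cdot29=e-1144$.

Let $i$ and $i'$ be the first and last members of a class with $\mu\ge1$. Its pairs have total difference $a_{i'}-a_i\le\gamma_{i'}-\gamma_i+56$, by \eqref{eq:class}. Classes with the same value of $\varepsilon$ lie in disjoint intervals, so their terms $\gamma_{i'}-\gamma_i$ add up to less than $4e$. The sum of all the differences is therefore at most $3\cdot4e+39\cdot56=12e+2184$.
\end{proof}

\subsection{Exclusion of the radii}

\begin{theorem}[Zeros of the Lloyd polynomial]\label{thm:zeros}
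Let $\Gamma$ have type I and valency at least $3$, and let $6000\le e<D$. If $L_e$ has $e$ distinct zeros among $\theta_1,\ldots,\theta_D$, then these zeros are the $\theta_j$ with $j$ even, and $e=\lfloor D/2\rfloor$.
\end{theorem}

\begin{proof}
Suppose that $H$ is not the zero polynomial. By Lemma~\ref{lem:gaps}, at most $\sum_{g=2}^{24}6(g-1)=1656$ of the pairs in Lemma~\ref{lem:pairs} have difference at most $24$. Hence
\[
25(e-1144-1656)\le12e+2184.
\]
This gives $e\le5552$, a contradiction.

So $H=0$. By \eqref{eq:nonzero}, equation \eqref{eq:main} at $t=q$ gives $y(q^2)=0$. For $2\le j<D$, the same equation at $t=q^j$ shows that $y(q^{j+1})=0$ if and only if $y(q^{j-1})=0$. Since $y(q)=1$, the set $\mathcal J$ consists exactly of the even integers in $[2,D]$.
\end{proof}

\begin{theorem}[Type I]\label{thm:typeI}
Theorem~\ref{thm:main} holds when $\Gamma$ has type I.
\end{theorem}

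\begin{proof}
We have $D\ge2e+1$, so Proposition~\ref{prop:lloyd} and Theorem~\ref{thm:zeros} give $D=2e+1$. Any two codewords are therefore at distance $D$. For odd $j$ we have $L_e(\theta_j)\ne0$, and so $\mathbf 1_C^{\mathsf T}E_j\mathbf 1_C=0$. That is,
\begin{equation}\label{eq:odd}
1+(|C|-1)u_D(\theta_j)=0\qquad(j\text{ odd}).
\end{equation}
By Proposition~\ref{prop:saal}, $\xi(q^{j+1})\xi(q^{j+2})=1$ for each of the $e$ odd integers $j\le D-2$. After clearing denominators, the equation $\xi(t)\xi(qt)=1$ has degree at most $4$, so it holds identically. Then $\xi(q^2t)=\xi(t)$, and $\xi$ is the constant $1$ or $-1$.

Equation \eqref{eq:odd} with $j=1$ now forces $u_D(\theta_1)=-1$ and $|C|=2$. Thus two vertices at distance $D$ index opposite columns of $E_1$. Distinct vertices index distinct columns, because $\theta_i^*\ne\theta_0^*$ for $i\ge1$. Hence every vertex has exactly one vertex at distance $D$.
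\end{proof}

A \emph{$2e$-design} is a nonempty vertex set $Y$ with $E_j\mathbf 1_Y=0$ for $1\le j\le2e$. It is \emph{tight} if $|Y|=m_0+\cdots+m_e$.

\begin{corollary}[Tight designs]\label{cor:designs}
If $\Gamma$ has type I and valency at least $3$, then it has no tight $2e$-design with $e\ge6000$ and $2e+2\le D$.
\end{corollary}

\begin{proof}
By \cite[Section 5.3]{Del}, a tight $2e$-design forces $\sum_{j\le e}m_ju_i(\theta_j)$, as a polynomial in $\theta_i^*$, to have $e$ distinct zeros among $\theta_1^*,\ldots,\theta_D^*$. This is the Lloyd polynomial with the roles of the eigenvalues and dual eigenvalues exchanged. The formulas of Proposition~\ref{prop:leonard} and the conditions \eqref{eq:nondeg} are invariant under this exchange, which swaps $s$ with $s^*$ and preserves $q$. The proof of Theorem~\ref{thm:zeros} therefore applies and gives $e=\lfloor D/2\rfloor$, contrary to $2e+2\le D$.
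\end{proof}

\section{The remaining types}\label{sec:rest}

Let $C$ be an $e$-perfect code in $\Gamma$ with $|C|\ge2$ and $e\ge6000$. Since $D\ge2e+1$, Proposition~\ref{prop:types} leaves eight families. The Hamming, Doob and Johnson graphs are covered by Propositions~\ref{prop:hamming} and~\ref{prop:johnson}. We reduce the other five to the quoted results.

\begin{lemma}[Halved cubes]\label{lem:halved}
If $\Gamma$ is the halved $n$-cube, then $n=4e+2$ and $C$ is a pair of complementary words.
\end{lemma}

\begin{proof}
Deleting the last coordinate maps the even words of length $n$ bijectively onto all words of length $n-1$. It carries balls of radius $e$ in $\Gamma$ to Hamming balls of radius $2e$. By Proposition~\ref{prop:hamming}, $n-1=4e+1$ and the image of $C$ is a complementary pair. The two codewords have even weight, so they also differ in the last coordinate.
\end{proof}

\begin{lemma}[Folded graphs]\label{lem:folded}
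The graph $\Gamma$ is not a folded cube, a folded Johnson graph or a folded halved cube.
\end{lemma}

\begin{proof}
Each of these graphs is the antipodal quotient of a cube, a Johnson graph or a halved cube $\widetilde\Gamma$, of diameter at least $2D>2e$. A ball of radius $e$ in $\Gamma$ lifts to two disjoint balls of radius $e$ in $\widetilde\Gamma$. So the preimage of $C$ is an $e$-perfect code with at least four codewords. This contradicts Proposition~\ref{prop:hamming}, Proposition~\ref{prop:johnson} or Lemma~\ref{lem:halved}.
\end{proof}

\begin{lemma}[Odd graphs]\label{lem:oddgraph}
The graph $\Gamma$ is not an Odd graph.
\end{lemma}

\begin{proof}
Let the vertices be the $D$-subsets of a $(2D+1)$-set $\Omega$, adjacent when disjoint. If $|X\setminus Y|=i$, then the distance between $X$ and $Y$ is $\min\{2i,\,2(D-i)+1\}$. Add a point $\infty$ to $\Omega$, and put
\[
\widetilde C=\{X\cup\{\infty\}:X\in C\}\cup\{\Omega\setminus X:X\in C\}.
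\]
This is a code in $J(2D+2,D+1)$. It is closed under complementation and has at least four codewords. The Johnson distances from $Y\cup\{\infty\}$ to $X\cup\{\infty\}$ and to $\Omega\setminus X$ are $i$ and $D+1-i$, respectively.

Suppose that $e=2f$. Then $X$ and $Y$ are within distance $e$ exactly when $i\le f$ or $D+1-i\le f$, and these two inequalities cannot both hold. Hence $\widetilde C$ is $f$-perfect, contrary to Proposition~\ref{prop:johnson}.

Suppose that $e=2f+1$. The code $C$ has minimum distance at least $4f+3$, so $\widetilde C$ has minimum distance at least $2f+2$. Fix a $(D+2)$-subset $S$ of $\Omega\cup\{\infty\}$, and let $\mathcal A$ consist of the $(D+1)$-sets with at most $f$ points outside $S$. Its diameter is at most $2f+1$, and
\[
|\mathcal A|=\sum_{i=0}^f\binom Di\binom{D+2}{i+1}=\sum_{i=0}^f\binom Di\left(\binom{D+1}{i}+\binom{D+1}{i+1}\right).
\]
The last expression is the size of a ball of radius $e$ in $\Gamma$. Thus
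\[
|\widetilde C|\,|\mathcal A|=2\binom{2D+1}{D}=\binom{2D+2}{D+1},
\]
and $\widetilde C$ is diameter perfect. As it is closed under complementation, Proposition~\ref{prop:diameter} shows that it is a Steiner system $S(t,D+1,2D+2)$.

This system has at least four blocks, so $t\ge2$. Its minimum distance $D+2-t$ is at least $4$, so $t\le D-2$. In this range
\[
(t+1)(D+2-t)\ge\min\{3D,\,4D-4\}>2D+2,
\]
which contradicts Proposition~\ref{prop:tits}.
\end{proof}

Theorem~\ref{thm:main} now follows from Theorem~\ref{thm:typeI}, Propositions~\ref{prop:hamming}, \ref{prop:johnson} and~\ref{prop:types}, and Lemmas~\ref{lem:halved}--\ref{lem:oddgraph}.

\end{document}
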